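\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm, mathtools}
\usepackage{hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\OPT}{OPT}
\DeclareMathOperator{\SREV}{SREV}
\DeclareMathOperator{\BREV}{BREV}
\DeclareMathOperator{\Var}{Var}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\allowdisplaybreaks

\begin{document}
\title{A Sharp Revenue Tradeoff Between Selling Separately and Bundling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For one additive buyer with independent item values, the optimal revenue $\OPT$ is within a constant factor of $M=\max\{\SREV,\BREV\}$, the better of the revenues from separate selling and grand bundling. We replace the constant factor by an additive guarantee: every instance satisfies
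\[
  \OPT\le M+\SREV\cdot\Bigl(2+\ln\ln\frac{eM}{\SREV}\Bigr).
\]
This implies the factor $3.52$ of Cai et al., and it improves on the later bounds of Huang and of Giannakopoulos and Hahn whenever $\BREV\ge3\SREV$. We then determine the best possible guarantee up to a vanishing additive error. Among instances with $\SREV\le1$ and $\BREV\le\rho$, the supremum of the optimal revenue is
\[
  \rho+\ln\ln\rho-\ln\ln\ln\ln\rho+o(1)\qquad(\rho\to\infty).
\]
It is attained, up to the error term, by selling two disjoint bundles.
\end{abstract}

\section{Introduction}
Suppose a seller knows what she can earn by pricing her items one at a time, and what she can earn by pricing them as one package. How much more could the best mechanism earn? Finding that mechanism is not a practical way to answer. Even for one additive buyer with independent values, it may need infinitely many lotteries~\cite{DDT17}, and computing it is intractable~\cite{DDT14}.

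Write $\SREV$ and $\BREV$ for the optimal revenues from \emph{separate selling} and \emph{grand bundling}, and $\OPT$ for the optimal revenue of a possibly randomized mechanism. Neither $\SREV$ nor $\BREV$ is always within a constant factor of $\OPT$~\cite{HN17}. Babaioff, Immorlica, Lucier, and Weinberg~\cite{BILW20} proved that the larger of the two is.

\paragraph{Constant-factor guarantees.}
The factor $6$ of~\cite{BILW20} was lowered to $5.2$ by Ma and Simchi-Levi~\cite{MS21}. Cai, Gupta, Jiang, Liaw, Mehta, Velegkas, and Wang~\cite{CGJ26} then proved
\[
  \OPT\le3.52\max\{\SREV,\BREV\}.
\]
Huang~\cite{Hua26} obtained $\OPT\le\SREV+\frac{\pi^2}{6}\BREV$, and Giannakopoulos and Hahn~\cite{GH26} obtained the factor $2.5$. These two papers also raised Rubinstein's lower bound of $2$~\cite{Rub16} to $2.11$ and $2.19$, respectively.

\paragraph{The gap away from the balanced case.}
The lower-bound instances are balanced: the two formats earn about the same. In general, the ratio $\BREV/\SREV$ can be arbitrarily small or large, and the full content of a guarantee is described by the function
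\[
  \Phi(\rho)=\sup\{\OPT:\ \SREV\le1,\ \BREV\le\rho\}.
\]
The supremum ranges over all numbers of items and all product distributions. The worst-case approximation factor is the single value $\Phi(1)$. When separate selling dominates, Huang's bound gives $\Phi(\rho)=1+O(\rho)$. When bundling dominates, each of the bounds above allows a loss $\Phi(\rho)-\rho$ that is linear in $\rho$. Optimizing the use of Chebyshev's inequality in the core--tail argument of~\cite{BILW20} reduces this to $O(\rho^{1/3})$.

\paragraph{Our result.}
We show that the loss is doubly logarithmic, and we determine it up to an additive $o(1)$. Let $\ln^{(i)}$ denote the $i$-fold iterate of the natural logarithm.
\begin{quote}
\textbf{Main result (Theorem~\ref{thm:main}).}
\emph{For one additive buyer with independent nonnegative item values, and with $M=\max\{\SREV,\BREV\}$,}
\[
  \OPT\le M+\SREV\cdot\Bigl(2+\ln\ln\frac{eM}{\SREV}\Bigr).
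\]
\emph{Moreover, as $\rho\to\infty$,}
\[
  \Phi(\rho)=\rho+\ln^{(2)}\rho-\ln^{(4)}\rho+o(1).
\]
\end{quote}
The first bound never exceeds $3M$, so it contains the theorem of~\cite{CGJ26}. It is smaller than the bounds of both~\cite{Hua26} and~\cite{GH26} whenever $\BREV\ge3\SREV$. For example, it certifies that bundling is a $1.32$-approximation if $\BREV\ge10\SREV$, and a $1.04$-approximation if $\BREV\ge100\SREV$.

The second statement has two sharp consequences (Corollary~\ref{cor:main}). The least $\alpha$ for which $\OPT\le\alpha\SREV+(1+\varepsilon)\BREV$ always holds is $\ln^{(2)}(1/\varepsilon)-\ln^{(4)}(1/\varepsilon)+o(1)$. With $n$ items, the worst-case value of $(\OPT-\BREV)/\SREV$ is $\ln^{(3)}n-\ln^{(5)}n+o(1)$, whereas that of $\OPT/\SREV$ is $\Theta(\ln n)$~\cite{HN17,LY13}. We do not narrow the interval $[2.19,2.5]$ for $\Phi(1)$, whose exact value remains open.

\subsection{Technical Overview}
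Normalize $\SREV=1$ and $\BREV=\rho$, and let $V$ be the buyer's value for the grand bundle. Since the bundle price $\rho+1$ earns at most $\rho$, it is rejected with probability at least about $1/\rho$. On the other hand, the bound on $\SREV$ makes the lower tail of $V$ decay doubly exponentially. The typical value of $V$ can therefore exceed $\rho$ by only about $\ln\ln\rho$. We make this quantitative through the Laplace transform of $V$.

\paragraph{Beyond the duality benchmark.}
The negative term $-\ln^{(4)}\rho$ requires a different argument, because the benchmark of Cai, Devanur, and Weinberg~\cite{CDW16}, on which~\cite{CGJ26} is based, can exceed $\rho+\ln^{(2)}\rho$ (Remark~\ref{rem:cdw}). We use the monotonicity of truthful allocations. If a mechanism withholds an item from a buyer with a moderate value for it, then it also withholds the item at all smaller values. In a nearly extremal instance, these smaller values carry about $\ln\ln\rho$ times the item's monopoly revenue, so withholding must be rare. The Efron--Stein inequality then shows that the mechanism behaves like a bundle price that is accepted with probability about $1-1/\ln\ln\rho$. Such a price lies about $\ln^{(4)}\rho$ below the typical value of $V$.

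\subsection{Further Related Work}
\paragraph{Techniques we build on.}
Our explicit bound uses item-specific caps and exponentially weighted tail integrals, both of which appear in~\cite{GH26}. Lemma~\ref{lem:caps} combines a case of their master inequality with the survival-integral estimate of~\cite{CGJ26}, and Lemma~\ref{lem:truncate} extends the truncation lemma of~\cite{CGJ26}. The difference between bundle value and buyer utility, and its concavity, are central to Huang's analysis~\cite{Hua26}. The concentrated block in our lower bound follows Rubinstein~\cite{Rub16}, and bundles of equal-revenue items were studied by Hart and Nisan~\cite{HN17}. We include proofs of the versions we need.

\paragraph{Linear tradeoffs and large bundles.}
Cai, Devanur, Goldner, and McAfee~\cite{CDGM19} proved $\OPT\le(1+a)\SREV+(2+2/a^2)\BREV$ for every $a>0$. There, the coefficient of $\BREV$ stays above $2$. Armstrong~\cite{Arm99} and Bakos and Brynjolfsson~\cite{BB99} gave distributional conditions under which bundling is asymptotically optimal as the number of items grows. Our condition involves only the two simple revenues.

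\section{Preliminaries}
The buyer has independent values $v_1,\dots,v_n\ge0$ and is additive. We use the following notation.
\begin{itemize}
\item $V=\sum_jv_j$ and $\BREV=\sup_{z\ge0}z\Pr(V\ge z)$.
\item $r_j=\sup_{z\ge0}z\Pr(v_j\ge z)$ and $\SREV=\sum_jr_j$. We assume $0<\SREV<\infty$ and discard items with $r_j=0$.
\item $p_j(z)=\Pr(v_j>z)$, so that $p_j(z)\le\Pr(v_j\ge z)\le r_j/z$.
\item An \emph{equal-revenue} variable $Y$ has $\Pr(Y\ge z)=1/z$ for $z\ge1$.
\item For $\theta>0$, the \emph{discounted welfare} is $A(\theta)=\sum_ja_j(\theta)$, where
\[
  a_j(\theta)=\int_0^\infty e^{-\theta z}p_j(z)\,dz=\frac{1-\E[e^{-\theta v_j}]}{\theta}.
\]
By Frullani's integral, for $\theta\le\theta'$,
\begin{equation}\label{eq:frullani}
  a_j(\theta)-a_j(\theta')\le r_j\int_0^\infty\frac{e^{-\theta z}-e^{-\theta'z}}{z}\,dz=r_j\ln\frac{\theta'}{\theta}.
\end{equation}
\end{itemize}

A mechanism has an allocation rule $x(v)\in[0,1]^n$, a payment rule $\pi(v)$, and buyer utility $u(v)=v\cdot x(v)-\pi(v)$. The quantity $\OPT$ is the supremum of $\E[\pi(v)]$ over incentive-compatible and individually rational mechanisms. As usual, we take mechanisms to be defined on all of $\mathbb R_{\ge0}^n$, by letting each type choose from the closure of the menu (see~\cite{HN17}). We use two standard facts~\cite{Mye81}. First, $u\ge0$, and for fixed $v_{-j}$ the function $z\mapsto x_j(z,v_{-j})$ is nondecreasing, with
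\begin{equation}\label{eq:envelope}
  u(z,v_{-j})-u(z',v_{-j})=\int_{z'}^zx_j(t,v_{-j})\,dt.
\end{equation}
Second, if $\xi:[0,\infty)\to[0,\sigma]$ is nondecreasing, then
\begin{equation}\label{eq:myerson}
  \pi_\xi(z)\coloneqq z\xi(z)-\int_0^z\xi(t)\,dt\ge0
  \qquad\text{and}\qquad \E[\pi_\xi(v_j)]\le\sigma r_j.
\end{equation}

\section{Proof Overview}
The argument has four parts.
\begin{enumerate}
\item \textbf{An explicit bound (Section~\ref{sec:explicit}).} The bundling revenue controls the discounted welfare, and the discounted welfare controls $\OPT$. This gives $\Phi(\rho)\le\rho+2+\ln\ln(e\rho)$.
\item \textbf{The lower tail (Section~\ref{sec:tail}).} A change of measure bounds the $e^{-k}$-quantile of a sum of small items in terms of its discounted welfare.
\item \textbf{Reduction to a low quantile (Section~\ref{sec:quantile}).} We bound the revenue of any mechanism by such a quantile, with $k\approx\ln^{(3)}\rho$. This gives the sharp upper bound on $\Phi$.
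\item \textbf{A matching instance (Section~\ref{sec:lower}).} We join a block of nearly deterministic total value to a block of equal-revenue items. The same tail estimate, now with $k\approx\ln\rho$, bounds the revenue of the grand bundle.
\end{enumerate}

\section{Bounding $\OPT$ via Discounted Welfare}\label{sec:explicit}

\begin{lemma}\label{lem:laplace}
For every $\theta>0$, we have $\E[e^{-\theta V}]\le e^{-\theta A(\theta)}$. If $\BREV\le\rho$, then
\[
  A(\theta)\le\rho+\frac{\ln(2+\theta\rho)}{\theta}.
\]
\end{lemma}
\begin{proof}
By independence, $\E[e^{-\theta V}]=\prod_j(1-\theta a_j(\theta))\le e^{-\theta A(\theta)}$. If $\BREV\le\rho$, then $V$ is stochastically dominated by $\rho Y$ for an equal-revenue variable $Y$. Since $(1+t)^{-2}\ge e^{-2t}$,
\[
  \E[e^{-\theta V}]\ge e^{-\theta\rho}\int_0^\infty\frac{e^{-\theta\rho t}}{(1+t)^2}\,dt\ge\frac{e^{-\theta\rho}}{2+\theta\rho}.
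\]
Comparing the two estimates proves the lemma.
\end{proof}

For each item, choose a cap $c_j\in(0,\infty)$ with $\E[\min(v_j,c_j)]=r_j$. Such a cap exists by continuity: either $\E[v_j]=\infty$, or some price $z$ attains $r_j$, in which case $\E[\min(v_j,z)]\ge r_j$. Define
\[
  K(z)=\sum_jp_j(c_j+z)\le\frac{\SREV}{z},
  \qquad f(t)=t-1+e^{-t}.
\]

\begin{lemma}[after \cite{GH26,CGJ26}]\label{lem:caps}
$\OPT\le\SREV+\int_0^\infty f(K(z))\,dz$.
\end{lemma}
\begin{proof}
Fix a mechanism. Let $e_j=(v_j-c_j)^+$ and $\Delta_j=u(v)-u(\min(v_j,c_j),v_{-j})$, so that $0\le\Delta_j\le e_j$. If $J$ maximizes $e_j$, then $u(v)\ge\Delta_J\ge\sum_j\Delta_j-\sum_{j\ne J}e_j$. Hence
\begin{equation}\label{eq:caps}
  \pi(v)\le\sum_j\bigl(v_jx_j(v)-\Delta_j\bigr)+\Bigl(\sum_je_j-\max_je_j\Bigr).
\end{equation}

Fix $j$ and $v_{-j}$. The function $x_j(\cdot,v_{-j})$ is the average, over $s\in[0,1]$, of the indicators of the sets $I_s=\{z:x_j(z,v_{-j})>s\}$. Each nonempty $I_s$ is a half-line with some left endpoint $\tau_s$. By~\eqref{eq:envelope},
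\[
  v_jx_j(v)-\Delta_j=\int_0^1\one[v_j\in I_s]\,\max\{\tau_s,\min(v_j,c_j)\}\,ds.
\]
If $\tau_s\ge c_j$, the integrand has expectation at most $\tau_s\Pr(v_j\ge\tau_s)\le r_j$. If $\tau_s<c_j$, it is at most $\min(v_j,c_j)$, whose expectation is $r_j$. Thus the first sum in~\eqref{eq:caps} has expectation at most $\SREV$.

By Tonelli's theorem, the last term has expectation $\int_0^\infty\bigl(K(z)-\Pr(\max_je_j>z)\bigr)\,dz$. Independence gives $\Pr(\max_je_j>z)\ge1-e^{-K(z)}$.
\end{proof}

The value below each cap is large enough to pay for discounting the value just above it.

\begin{lemma}\label{lem:discount}
For every $\theta>0$, we have $\int_0^{1/\theta}K(z)\,dz\le A(\theta)$.
\end{lemma}
\begin{proof}
Fix $j$ and write $c=c_j$. Since $p_j(z)\le r_j/z$ and $(1-e^{-\theta z})/z$ is decreasing,
\[
  \int_c^{c+1/\theta}(1-e^{-\theta z})p_j(z)\,dz
  \le r_j\frac{1-e^{-\theta c}}{\theta c}
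  =\frac1c\int_0^cp_j(z)\,dz\int_0^ce^{-\theta z}\,dz
  \le\int_0^ce^{-\theta z}p_j(z)\,dz.
\]
The last step is Chebyshev's integral inequality for two nonincreasing functions. Rearranging gives $\int_c^{c+1/\theta}p_j(z)\,dz\le a_j(\theta)$. Now sum over $j$.
\end{proof}

\begin{lemma}\label{lem:truncate}
If $\SREV\le1$ and $\theta\ge1$, then
\[
  \int_0^\infty f(K(z))\,dz\le\int_0^{1/\theta}K(z)\,dz+\Xi(\theta),
  \quad\text{where }\
  \Xi(\theta)=\begin{cases}2\ln\theta-2+2/\theta&\text{if }\theta\le2,\\ \ln(2\theta)-1&\text{if }\theta\ge2.\end{cases}
\]
\end{lemma}
\begin{proof}
For $b>0$, let $z(b)\le1/b$ be the length of the interval $\{z:K(z)>b\}$. The first integral minus the second equals
\[
  \int_0^\infty\Bigl((1-e^{-b})z(b)-\min\{z(b),1/\theta\}\Bigr)\,db.
\]
The integrand is nonpositive if $z(b)\le1/\theta$, and is at most $(1-e^{-b})/b-1/\theta$ otherwise. Since $e^{-b}\ge(2-b)/(2+b)$, the difference is at most
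\[
  \int_0^\infty\Bigl(\min\Bigl\{\frac2{2+b},\frac1b\Bigr\}-\frac1\theta\Bigr)^+db=\Xi(\theta).\qedhere
\]
\end{proof}

\begin{lemma}[Explicit Bound]\label{lem:explicit}
For every $\rho\ge1$, we have $\Phi(\rho)\le\rho+2+\ln\ln(e\rho)$.
\end{lemma}
\begin{proof}
Apply the four preceding lemmas with $\theta=\frac32+\ln\rho$. They give
\[
  \Phi(\rho)\le1+\rho+\frac{\ln(2+\theta\rho)}{\theta}+\Xi(\theta)
  =\rho+2+\ln\ln(e\rho)+F(\theta)+G(\theta),
\]
where
\[
  F(\theta)=\Xi(\theta)-\ln\bigl(\theta-\tfrac12\bigr),
  \qquad
  G(\theta)=\frac{\ln(\theta+2e^{3/2-\theta})-3/2}{\theta}.
\]
We check that $F+G\le0$ for $\theta\ge\frac32$. The convex function $\theta+2e^{3/2-\theta}$ is at most $3.5$ at both ends of $[\frac32,3]$. Hence $G(\theta)\le-0.24/\theta$ on this interval.
\begin{itemize}
\item On $[\frac32,2]$, we have $F+G\le2\ln\theta-\ln(\theta-\frac12)+1.76/\theta-2$. This expression is below $-0.01$ at $\theta=\frac32$. It is decreasing, because $2/\theta-1.76/\theta^2\le1/1.76<\frac23\le1/(\theta-\frac12)$.
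\item On $[2,3]$, we have $F\le\ln\frac83-1<0$ and $G<0$.
\item For $\theta\ge3$, we have $F\le\ln\frac{12}5-1<-0.12$. Also $\theta+2e^{3/2-\theta}\le1.15\,\theta$, so the inequality $\ln t\le t/e$ gives $G\le1.15\,e^{-5/2}<0.1$.\qedhere
\end{itemize}
\end{proof}

\section{The Lower Tail of the Bundle Value}\label{sec:tail}
Both directions of the sharp estimate need a \emph{lower} bound on the probability that a bundle has small value. We obtain it from Cram\'er's exponential change of measure, choosing the tilt so that its relative entropy is at most $k$.

\begin{lemma}[Lower Tail]\label{lem:tail}
Let $k\ge48$. Suppose that $\sum_jr_j\le1$ and that $r_j\le k^{-2}$ for every $j$. Then
\[
  \Pr\Bigl(V\le A(3k)+\ln3-1+\frac{34}{\sqrt k}\Bigr)\ge\frac12e^{-k-5\sqrt k}.
\]
\end{lemma}
\begin{proof}
Let $\psi(\theta)=-\ln\E[e^{-\theta V}]$, and let $\Pr_\theta$ be the measure with density $e^{\psi(\theta)-\theta V}$ with respect to the original one. Under $\Pr_\theta$, the items are independent, and $V$ has mean $\psi'(\theta)$ and variance $-\psi''(\theta)$.

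\paragraph{Bounding the tilted variance.}
Let $0<\theta\le3k$. Then $\theta r_j\le1/16$. Since $p_j(z)\le(r_j/z)^{3/4}$ and $\Gamma(1/4)<4$,
\begin{equation}\label{eq:small}
  1-\E[e^{-\theta v_j}]=\theta a_j(\theta)\le4(\theta r_j)^{3/4}\le\tfrac12.
\end{equation}
Moreover,
\[
  \E[v_j^2e^{-\theta v_j}]=\int_0^\infty(2z-\theta z^2)e^{-\theta z}p_j(z)\,dz\le\frac{2r_j}{\theta}.
\]
Dividing by $\E[e^{-\theta v_j}]\ge\frac12$ and summing over $j$ gives $-\psi''(\theta)\le4/\theta$.

\paragraph{Choosing the tilt.}
Let $H(\theta)=\psi(\theta)-\theta\psi'(\theta)$. Dominated convergence gives $H(0+)=0$, and $H'(\theta)=-\theta\psi''(\theta)\in[0,4]$ on $(0,3k]$. If $H(3k)\le k$, set $\kappa=3k$. Otherwise, choose $\kappa<3k$ with $H(\kappa)=k$. In both cases,
\[
  \frac k4\le\kappa\le3k,\qquad H(\kappa)\le k,\qquad
  \ln\frac{3k}{\kappa}-\frac{H(\kappa)}{\kappa}\le\ln3-1.
\]
The last inequality follows from $\ln3>1$ in the first case, and from $\ln t-t\le-1$ in the second.

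Since $-\ln(1-t)\le t+t^2$ on $[0,\frac12]$, inequality~\eqref{eq:small} yields
\[
  \frac{\psi(\kappa)}{\kappa}\le A(\kappa)+16\sqrt\kappa\sum_jr_j^{3/2}\le A(\kappa)+\frac{28}{\sqrt k}.
\]
By~\eqref{eq:frullani}, $A(\kappa)\le A(3k)+\ln(3k/\kappa)$. The tilted mean $\mu=\psi'(\kappa)$ therefore satisfies
\[
  \mu=\frac{\psi(\kappa)-H(\kappa)}{\kappa}\le A(3k)+\ln3-1+\frac{28}{\sqrt k}.
\]

\paragraph{Returning to the original measure.}
Let $\eta=\sqrt{8/\kappa}\le6/\sqrt k$. By Chebyshev's inequality, the event $|V-\mu|\le\eta$ has probability at least $\frac12$ under $\Pr_\kappa$. On this event, the density of the original measure with respect to $\Pr_\kappa$ is
\[
  e^{\kappa V-\psi(\kappa)}\ge e^{-H(\kappa)-\kappa\eta}\ge e^{-k-5\sqrt k}.
\]
Thus $\Pr(V\le\mu+\eta)\ge\frac12e^{-k-5\sqrt k}$.
\end{proof}

\section{Reducing $\OPT$ to a Low Quantile}\label{sec:quantile}
Throughout this section, $\SREV\le1$. Fix a small scale $\delta\in(0,1]$ and a large scale $C\ge2$, and let
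\[
  m_j=\E\bigl[v_j\one[v_j\le\delta]\bigr].
\]
Define $\tilde v_j=v_j$ if $v_j\le C$. Otherwise, let $\tilde v_j$ be a fresh draw from the law of $v_j$ conditioned on $v_j\le C$. Then $\tilde v_j\le\min(v_j,C)$, and the coordinates of $\tilde v$ are independent. The law of $\tilde v$ is that of $v$ conditioned on $\max_jv_j\le C$, an event of probability at least $1-1/C\ge\frac12$. Write $\tilde V=\sum_j\tilde v_j$.

Given a mechanism, let $w(v)=\sum_jv_j-u(v)$, as in~\cite{Hua26}. Define
\[
  \sigma_j(v_{-j})=1-x_j(\delta,v_{-j}),\qquad s=\sum_jr_j\,\E[\sigma_j].
\]
Thus $\sigma_j$ is the probability that item $j$ is withheld at value $\delta$. The next lemma shows that withholding costs revenue, and that $w$ is nearly constant when withholding is rare.

\begin{lemma}\label{lem:residual}
Every mechanism satisfies
\[
  \E[\pi(v)]\le\E[w(\tilde v)]+s-\sum_jm_j\E[\sigma_j]+\frac2C
  \qquad\text{and}\qquad
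  \Var(w(\tilde v))\le8(\delta+Cs).
\]
\end{lemma}
\begin{proof}
For fixed $v_{-j}$, write $y_j(z)=1-x_j(z,v_{-j})$ and
\[
  g_j(z)=w(z,v_{-j})-w(0,v_{-j})=\int_0^zy_j(t)\,dt.
\]
The function $y_j$ is nonincreasing, takes values in $[0,1]$, and has $y_j(\delta)=\sigma_j$. In particular, $w$ is nondecreasing and $1$-Lipschitz in each coordinate.

\paragraph{The revenue bound.}
Let $J$ be an item of largest value, and let $R=\sum_{j\ne J}v_j\one[v_j>C]$. Given $v_j$, another item has value at least $v_j$ with probability at most $1/v_j$. Hence $\E[R]\le\sum_j\Pr(v_j>C)\le1/C$. Passing from $v$ to $\tilde v$ one coordinate at a time, starting with $J$, gives
\[
  w(v)\le w(\tilde v)+R+\sum_jg_j(v_j)\one[v_j>C].
\]
Since $\pi(v)=w(v)-\sum_jv_jy_j(v_j)$, we obtain
\[
  \pi(v)\le w(\tilde v)+R+\sum_jT_j(v_j),
  \qquad\text{where } T_j(z)=g_j(z)\one[z>C]-zy_j(z).
\]

Consider $\xi=(\sigma_j-y_j)^+$. It is nondecreasing, takes values in $[0,\sigma_j]$, and vanishes on $[0,\delta]$. For $z\ge\delta$,
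\[
  \pi_\xi(z)=g_j(z)-g_j(\delta)+\sigma_j\delta-zy_j(z)\ge g_j(z)-zy_j(z)-\delta.
\]
We also have $\pi_\xi\ge0$, and $y_j\ge\sigma_j$ on $[0,\delta]$. Therefore, for every $z\ge0$,
\[
  T_j(z)\le\pi_\xi(z)+\delta\,\one[z>C]-\sigma_jz\,\one[z\le\delta].
\]
By~\eqref{eq:myerson}, $\E[T_j(v_j)\mid v_{-j}]\le\sigma_jr_j+r_j/C-\sigma_jm_j$. Summing over $j$ proves the first claim.

\paragraph{The variance bound.}
The Efron--Stein inequality~\cite[Theorem~3.1]{BLM13} states that a square-integrable function $W$ of independent coordinates satisfies $\Var(W)\le\sum_j\E[(W-W_j)^2]$ whenever each $W_j$ is a function of the coordinates other than $j$. Apply it to $W=w(\tilde v)$ and $W_j=w(0,\tilde v_{-j})$. Removing the conditioning costs a factor of at most $2$, so
\[
  \Var(w(\tilde v))\le2\sum_j\E\bigl[g_j(v_j)^2\one[v_j\le C]\bigr].
\]
Since $y_j\le\sigma_j$ beyond $\delta$, we have $g_j(z)\le\min(z,\delta)+\sigma_jz$. For any $c>0$, we also have $\E[\min(v_j,c)^2]=\int_0^c2zp_j(z)\,dz\le2cr_j$. As $\sigma_j^2\le\sigma_j$ and $\sigma_j$ is independent of $v_j$, the $j$th summand is at most $4\delta r_j+4Cr_j\E[\sigma_j]$.
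\end{proof}

Fix $D>1$. Call item $j$ \emph{long} if $m_j\ge Dr_j$, and \emph{short} otherwise. Let $r_{\mathrm{sh}}$ be the sum of $r_j$ over the short items.

\begin{corollary}\label{cor:quantile}
If $\Pr(\tilde V\le t)\ge q>0$, then
\[
  \OPT\le t+Dr_{\mathrm{sh}}+\frac2C+\sqrt{\frac{8\delta}{q}}+\frac{2C}{q(D-1)}.
\]
\end{corollary}
\begin{proof}
Individual rationality gives $w(\tilde v)\le\tilde V$, so $\Pr(w(\tilde v)\le t)\ge q$. By Chebyshev's inequality and Lemma~\ref{lem:residual},
\[
  \E[w(\tilde v)]\le t+\sqrt{\Var(w(\tilde v))/q}\le t+\sqrt{8\delta/q}+\sqrt{8Cs/q}.
\]
The definition of long items gives $\sum_jm_j\E[\sigma_j]\ge D(s-r_{\mathrm{sh}})$. Substitute both estimates into the revenue bound of Lemma~\ref{lem:residual}. The terms involving $s$ are $\sqrt{8Cs/q}-(D-1)s$, and their maximum over $s\ge0$ is $2C/(q(D-1))$.
\end{proof}

It remains to locate the quantile $t$. Short items contribute little to it, and this saving cancels the term $Dr_{\mathrm{sh}}$.

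\begin{lemma}[Sharp Upper Bound]\label{lem:upper}
As $\rho\to\infty$, we have $\Phi(\rho)\le\rho+\ln^{(2)}\rho-\ln^{(4)}\rho+o(1)$.
\end{lemma}
\begin{proof}
Consider an instance with $\SREV\le1$ and $\BREV\le\rho$. Set
\[
  \ell=\ln\rho,\qquad D=\frac{\ln\ell}{6},\qquad \delta=\frac1D,\qquad C=\ln D,\qquad k=\ln D-6\sqrt{\ln D}.
\]
We take $\rho$ sufficiently large. All error terms below depend only on $\rho$.

\paragraph{Long items.}
A long item has $r_j\le m_j/D\le D^{-2}\le k^{-2}$, so Lemma~\ref{lem:tail} applies to the set of long items. Lemma~\ref{lem:laplace} gives $A(\ell)\le\rho+1+o(1)$. Using~\eqref{eq:frullani} and $\ln(\ell/3k)\ge5D$, we get
\[
  \sum_{j\text{ long}}a_j(3k)\le A(\ell)+(1-r_{\mathrm{sh}})\ln\frac{\ell}{3k}
  \le\rho+1+\ln\frac{\ell}{3k}-5Dr_{\mathrm{sh}}+o(1).
\]
Hence, with probability at least $\frac12e^{-k-5\sqrt k}$,
\[
  \sum_{j\text{ long}}\tilde v_j\le\sum_{j\text{ long}}v_j\le\rho+\ln\ell-\ln k-5Dr_{\mathrm{sh}}+o(1).
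\]

\paragraph{Short items.}
A short item satisfies
\[
  \E[\tilde v_j]\le m_j+\delta p_j(\delta)+\int_\delta^Cp_j(z)\,dz\le r_j\bigl(D+1+\ln(CD)\bigr)\le2Dr_j.
\]
By Markov's inequality, $\sum_{j\text{ short}}\tilde v_j\le4Dr_{\mathrm{sh}}$ with probability at least $\frac12$.

\paragraph{Combining the two groups.}
The two events are independent, so Corollary~\ref{cor:quantile} applies with
\[
  t=\rho+\ln\ell-\ln k-Dr_{\mathrm{sh}}+o(1),
  \qquad q=\frac14e^{-k-5\sqrt k}\ge\frac{e^{\sqrt{\ln D}}}{4D}.
\]
Each of $1/C$, $\delta/q$ and $C/(qD)$ tends to zero. Therefore $\OPT\le\rho+\ln\ell-\ln k+o(1)$. Finally, $\ln\ell=\ln^{(2)}\rho$ and $\ln k=\ln^{(4)}\rho+o(1)$.
\end{proof}

\section{A Matching Instance}\label{sec:lower}
The instance has two blocks. The first has a large and nearly deterministic total value, and the second consists of equal-revenue items. A rejected grand-bundle offer forfeits the first block, so the grand bundle must be priced for acceptance with probability about $1-1/\rho$. When the second block is sold alone, a much larger rejection probability is affordable.

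\begin{lemma}[Sharp Lower Bound]\label{lem:lower}
For every sufficiently large $\rho$, there is an instance with at most $e^{3\rho\ln\rho}$ items, $\SREV=1$ and $\BREV\le\rho$, in which posted prices for two disjoint bundles earn at least $\rho+\ln^{(2)}\rho-\ln^{(4)}\rho-o(1)$.
\end{lemma}
\begin{proof}
Let $\ell=\ln\rho$, $k=\lfloor\ell-6\sqrt\ell\rfloor$ and $m=k^2$. We build an instance with $\SREV=1+1/k$ and rescale it at the end. All the variables $Y_i$ and $Y_i'$ below are independent and equal-revenue.

\paragraph{The equal-revenue block.}
Take $m$ items with values $Y_i/m$, and let $X$ be their total value. Each has monopoly revenue $k^{-2}$. For $0<\theta\le3k$, the discounted welfare of this block is
\[
  A_X(\theta)=\int_0^\infty e^{-\theta z}\min\{m,1/z\}\,dz=1-\gamma+\ln\frac m\theta+O(1/k).
\]
Here $\gamma$ is Euler's constant, and we used $\int_c^\infty e^{-z}\,dz/z=-\gamma-\ln c+O(c)$ as $c\to0$. By Lemma~\ref{lem:tail},
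\begin{equation}\label{eq:Xtail}
  \Pr(X\le t)\ge\tfrac12e^{-k-5\sqrt k},
  \quad\text{where } t=A_X(3k)+\ln3-1+\frac{34}{\sqrt k}=\ln k-\gamma+o(1).
\end{equation}

Now let $\theta=\ln^{(2)}k+\ln^{(3)}k$, and offer this block at the price
\[
  A_X(\theta)-1=t+\ln k-\ln^{(3)}k+o(1).
\]
By Markov's inequality and the first part of Lemma~\ref{lem:laplace}, the offer is rejected with probability at most $e^{-\theta}=o(1/\ln k)$. The price is $O(\ln k)$, so the offer earns $t+\ln k-\ln^{(3)}k+o(1)$.

\paragraph{The concentrated block.}
Set
\[
  d=(1+1/k)\rho-t-1/k\in[\rho,2\rho],\qquad T=e^{kd-1},\qquad N=\lceil Td^4\rceil.
\]
Take $N$ items with values $\min(Y_i',T)/(kN)$, and let $Z$ be their total value. Their monopoly revenues sum to $1/k$. We have $\E[Z]=(1+\ln T)/k=d$ and $\Var(Z)\le2T/N\le2d^{-4}$, so
\begin{equation}\label{eq:Z}
  \Pr(|Z-d|>1/d)\le2/d^2.
\end{equation}
Offering this block at the price $d-1/d$ earns $d-o(1)$. Together, the two offers earn at least
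\begin{equation}\label{eq:two}
  (1+1/k)\rho+\ln k-\ln^{(3)}k-o(1).
\end{equation}

\paragraph{The grand bundle.}
We show that no price $P$ for the grand bundle, whose value is $X+Z$, earns more than $(1+1/k)\rho$.
\begin{itemize}
\item If $P\le d+t+1/d$, then $P\le(1+1/k)\rho$ by the choice of $d$.
\item If $d+t+1/d<P\le d+4(m+1)$, then~\eqref{eq:Xtail} and~\eqref{eq:Z} show that the price is rejected with probability at least $q=\frac14e^{-k-5\sqrt k}$. For large $\rho$, we have $qd\ge\frac14e^{\sqrt\ell}\ge4(m+1)$. The revenue is therefore at most $P-qd\le d$.
\item If $P=d+2z$ with $z\ge2(m+1)$, then a sale requires $Z\ge d+z$ or $Y_i\ge z$ for some $i$. By Chebyshev's inequality and a union bound, this has probability at most $(m+1)/z$. The revenue is at most $d/2+2(m+1)\le d$.
\end{itemize}

\paragraph{Rescaling.}
Divide all values by $1+1/k$. Then $\SREV=1$ and $\BREV\le\rho$. Since $(\ln k)/k\to0$, the revenue~\eqref{eq:two} becomes $\rho+\ln k-\ln^{(3)}k-o(1)$. This is the claimed amount, because $k/\ln\rho\to1$. The number of items is $m+N\le e^{3\rho\ln\rho}$.
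\end{proof}

\begin{remark}\label{rem:cdw}
This instance also shows that Lemma~\ref{lem:upper} cannot be derived from the benchmark $\SREV+\E[V-\max_jv_j]$ of~\cite{CDW16}. The largest value always lies in the equal-revenue block, and for $i\ge2$ the $i$th largest of $Y_1,\dots,Y_m$ has mean $m/(i-1)$. Before rescaling, we thus have $\E[V-\max_jv_j]=d+\sum_{i<m}1/i$. After rescaling, the benchmark equals $\rho+\ln^{(2)}\rho+1+2\gamma+o(1)$.
\end{remark}

\section{Proof of the Main Theorem}

\begin{theorem}\label{thm:main}
Consider one additive buyer with independent nonnegative item values.
\begin{enumerate}
\item[(a)] With $M=\max\{\SREV,\BREV\}$, every instance satisfies
\[
  \OPT\le M+\SREV\cdot\Bigl(2+\ln\ln\frac{eM}{\SREV}\Bigr)\le3M.
\]
\item[(b)] The supremum of $\OPT$ over instances with $\SREV\le1$ and $\BREV\le\rho$ is
\[
  \Phi(\rho)=\rho+\ln\ln\rho-\ln\ln\ln\ln\rho+o(1)\qquad(\rho\to\infty).
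\]
\end{enumerate}
\end{theorem}
\begin{proof}
For (a), rescale the values so that $\SREV=1$, and apply Lemma~\ref{lem:explicit} with $\rho=M\ge1$. The second inequality follows from $\ln\ln(e\rho)\le\rho-1$. Part (b) combines Lemmas~\ref{lem:upper} and~\ref{lem:lower}.
\end{proof}

\begin{corollary}\label{cor:main}
\leavevmode
\begin{enumerate}
\item[(a)] As $\varepsilon\to0^+$, the least $\alpha$ such that every instance satisfies $\OPT\le\alpha\SREV+(1+\varepsilon)\BREV$ is $\ln^{(2)}(1/\varepsilon)-\ln^{(4)}(1/\varepsilon)+o(1)$.
\item[(b)] As $n\to\infty$, the supremum of $(\OPT-\BREV)/\SREV$ over instances with at most $n$ items is $\ln^{(3)}n-\ln^{(5)}n+o(1)$.
\end{enumerate}
\end{corollary}
\begin{proof}
Normalize $\SREV=1$, and let $h(\rho)=\ln^{(2)}\rho-\ln^{(4)}\rho$. The function $h$ tends to infinity, and $0\le h'(\rho)\le1/\rho$ for large $\rho$. Since $\Phi$ is bounded on bounded intervals, Theorem~\ref{thm:main} gives
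\begin{equation}\label{eq:sup}
  \sup_{\rho'\le\rho}\bigl(\Phi(\rho')-\rho'\bigr)=h(\rho)+o(1).
\end{equation}

For the upper bound in (a), apply~\eqref{eq:sup} with $\rho=1/\varepsilon$ if $\BREV\le1/\varepsilon$. Otherwise, use Theorem~\ref{thm:main}(b) and $h(\BREV)\le h(1/\varepsilon)+\varepsilon\BREV$. For the lower bound, apply Lemma~\ref{lem:lower} with $\rho=1/(\varepsilon\ln(1/\varepsilon))$. Then $\varepsilon\rho=o(1)$ and $h(\rho)=h(1/\varepsilon)+o(1)$.

For the upper bound in (b), combine~\eqref{eq:sup} with the inequality $\BREV\le\OPT\le(\ln n+3)\SREV$ of~\cite{BILW20}. For the lower bound, apply Lemma~\ref{lem:lower} with $\rho=\ln n/(3\ln\ln n)$. That instance has at most $n$ items, and $h(\rho)=h(\ln n)+o(1)$.
\end{proof}

\end{document}
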